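\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Strict separation in a curved thin domain]{Strict separation and thin-film limit for the logarithmic Cahn--Hilliard equation in a three-dimensional curved thin domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cahn--Hilliard equation with the logarithmic potential in a three-dimensional domain of thickness $\ep$ around a closed, possibly moving, surface.
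Strict separation from the pure phases is classical in two dimensions and a long-standing problem in three.
We prove it in thin domains, with no assumption on the energy or the regularity of the initial data, from a time of order $|\log\ep|^{-1/2}$ onward and with a bound independent of $\ep$.
For a class of large strong data, separation holds at all times.
We also prove that solutions converge to those of the surface Cahn--Hilliard equation at the optimal rate $\ep$.
At positive times this rate holds in the supremum norm, for both the order parameter and the chemical potential.
The main tool is a two-dimensional logarithmic estimate which remains valid in the thin domain down to the scale $\ep$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem settings and main results}
Let $\Gamma$ be a smooth, closed, connected surface in $\mathbb{R}^3$, and let $\Phi_t\colon\Gamma\to\mathbb{R}^3$, $t\in I$, be a smooth family of embeddings with $\Phi_0=\mathrm{id}$.
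We denote by $\bm{\nu}$ the unit outward normal of $\Gamma_t:=\Phi_t(\Gamma)$.
Given smooth functions $g_0,g_1$ on the moving surface with $g:=g_1-g_0>0$, we set
\[
  \Omega_\ep(t):=\{y+r\bm{\nu}(y,t)\mid y\in\Gamma_t,\ \ep g_0(y,t)<r<\ep g_1(y,t)\}
\]
for small $\ep>0$.
Let $\bm{\nu}_\ep$ and $V_\ep$ be the outward normal and the normal velocity of $\partial\Omega_\ep(t)$, and let $\mathbf{U}$ be a smooth vector field on $\mathbb{R}^3\times I$.
We consider
\begin{equation}\label{E:CH}
  \left\{
  \begin{aligned}
    &\partial_tu^\ep+\mathrm{div}(u^\ep\mathbf{U})=\Delta w^\ep,\quad w^\ep=-\Delta u^\ep+F'(u^\ep)&&\text{in }\Omega_\ep(t),\\
    &\partial_{\nu_\ep}u^\ep=0,\quad \partial_{\nu_\ep}w^\ep+(V_\ep-\mathbf{U}\cdot\bm{\nu}_\ep)u^\ep=0&&\text{on }\partial\Omega_\ep(t),\\
    &u^\ep|_{t=0}=u_0^\ep&&\text{in }\Omega_\ep(0),
  \end{aligned}
  \right.
\end{equation}
with the logarithmic (Flory--Huggins) potential
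\begin{equation}\label{E:F}
  F(z)=\frac{\theta}{2}\{(1+z)\log(1+z)+(1-z)\log(1-z)\}+\frac{\theta_c}{2}(1-z^2),\qquad\theta,\theta_c>0.
\end{equation}
The second boundary condition says that no mass crosses the boundary.
The time interval is either $I=[0,T_0]$ with $T_0\geq1$, or $I=[0,\infty)$; in the second case $\Phi_t$, $g_0$, $g_1$, and $\mathbf{U}$ are assumed to be periodic in time.
This includes the \emph{stationary case}, where the domain is fixed, $\mathbf{U}=0$, and \eqref{E:CH} is the usual Neumann problem.

Miura \cite{M25} derived the surface Cahn--Hilliard equation as the limit of \eqref{E:CH} in the stationary case, for regular potentials of at most quartic growth.
He left open the potential \eqref{E:F} and the case of moving surfaces.
For \eqref{E:F}, the central question is \emph{strict separation}, that is, whether $|u^\ep|\leq1-\delta$ with some $\delta>0$.
This property gives smoothness of the solution and justifies the use of regular potentials.
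It holds on surfaces, whereas in three dimensions it is a well-known open problem (see \cite{CEGP,GGG}).
Our main result establishes it in thin three-dimensional domains.

We fix $m_\ast\in(0,1)$ and call a measurable function $u_0^\ep$ \emph{admissible} if
\begin{equation}\label{E:Adm}
  |u_0^\ep|\leq1\quad\text{a.e.},\qquad
  \Bigl|\int_{\Omega_\ep(0)}u_0^\ep\,dx\Bigr|\leq m_\ast\operatorname{vol}\Omega_\ep(t)\quad\text{for all }t\in I.
\end{equation}
Since mass is conserved, the second condition only keeps the mean of the solution away from $\pm1$ (cf.\ \cite{CE}).
Each admissible datum generates a unique weak solution $(u^\ep,w^\ep)$; see Proposition \ref{P:Ex}.
Below, $c_\ast\geq1$ is a constant that depends only on $\Phi$, $g_0$, $g_1$, $\mathbf{U}$, $\theta$, $\theta_c$, and $m_\ast$.

\begin{theorem}\label{T:Sep}
  Let $\tau>0$ and $\delta:=\exp(-c_\ast(1+\tau^{-2}))$.
  If $0<\ep\leq\delta$, then for every admissible $u_0^\ep$ the solution to \eqref{E:CH} satisfies
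  \begin{equation}\label{E:Sep}
    \|u^\ep(t)\|_{L^\infty(\Omega_\ep(t))}\leq1-\delta,\qquad
    \|w^\ep(t)\|_{L^\infty(\Omega_\ep(t))}\leq\theta|\log\delta|
  \end{equation}
  for all $t\in I$ with $t\geq\tau$, and it is smooth up to the boundary for $t>\tau$.
\end{theorem}

Thus, in one fixed domain with $\ep\leq e^{-2c_\ast}$, all solutions with admissible data are strictly separated from the time $(2c_\ast/|\log\ep|)^{1/2}$ onward.
The data may have infinite energy, take only the values $\pm1$, and oscillate arbitrarily across the film.
For strong data the waiting time is much shorter, or absent.

\begin{theorem}\label{T:Str}
  Let $u_0^\ep\in H^2(\Omega_\ep(0))$ be admissible, with $|u_0^\ep|<1$ a.e., $\partial_{\nu_\ep}u_0^\ep=0$, and
  $w_0^\ep:=-\Delta u_0^\ep+F'(u_0^\ep)\in H^1(\Omega_\ep(0))$.
  Suppose that
  \[
    \ep\leq\delta\leq\exp(-c_\ast M^2),\qquad M:=\bigl(1+\ep^{-1}\|\nabla w_0^\ep\|_{L^2(\Omega_\ep(0))}^2\bigr)^{1/2}.
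  \]
  Then \eqref{E:Sep} holds for all $t\in I$ with $t\geq\delta^4$.
  If also $\|u_0^\ep\|_{L^\infty}\leq1-c_\ast M\delta$, then
  $\|u^\ep(t)\|_{L^\infty}\leq1-\delta$ for all $t\in I$.
\end{theorem}

The scaled size $M$ of the data may tend to infinity like $|\log\ep|^{1/2}$.
The choice $\delta=\ep$ gives separation after the time $\ep^4$, which is the time scale of relaxation across the film.

We turn to the thin-film limit.
Let $V_\Gamma$ be the normal velocity of $\Gamma_t$, $H=-\mathrm{div}_\Gamma\bm{\nu}$ its mean curvature, $\mathbf{P}$ the tangential projection, and $\partial^\circ$ the time derivative along $V_\Gamma\bm{\nu}$.
The limit problem is
\begin{equation}\label{E:Lim}
  \left\{
  \begin{aligned}
    &\partial^\circ(gv)-gV_\Gamma Hv+\mathrm{div}_\Gamma(gv\mathbf{P}\mathbf{U})=\mathrm{div}_\Gamma(g\nabla_\Gamma\mu)&&\text{on }\Gamma_t,\\
    &\mu=-g^{-1}\mathrm{div}_\Gamma(g\nabla_\Gamma v)+F'(v)&&\text{on }\Gamma_t,
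  \end{aligned}
  \right.
\end{equation}
with $v|_{t=0}=v_0$.
For $g\equiv1$, it is the evolving surface Cahn--Hilliard equation of \cite{CE,CEGP}.
We call $v_0$ admissible if $|v_0|\leq1$ and $|\int_\Gamma gv_0\,d\mathcal{H}^2|\leq m_\ast\int_{\Gamma_t}g\,d\mathcal{H}^2$ for all $t\in I$.
A bar denotes extension by constants along the normals of $\Gamma_t$, and $\M$ denotes the unweighted mean over the normal segments in $\Omega_\ep(t)$.

\begin{theorem}\label{T:Lim}
  Let $u_0^\ep$ and $v_0\in H^1(\Gamma)$ be admissible, let $(u^\ep,w^\ep)$ and $(v,\mu)$ be the weak solutions to \eqref{E:CH} and \eqref{E:Lim}, and set
  \[
    \eta:=\ep+\|\M u_0^\ep-v_0\|_{[H^1(\Gamma)]'}.
  \]
  For $T\in I$, we have
  \begin{equation}\label{E:LimH1}
    \int_0^T\ep^{-1}\|u^\ep-\bar v\|_{H^1(\Omega_\ep(t))}^2\,dt\leq C\eta^2.
  \end{equation}
  Moreover, for each $\tau\in(0,T)$ there is $\ep_\tau>0$, independent of the data, such that
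  \begin{equation}\label{E:LimSup}
    \sup_{t\in[\tau,T]}\Bigl(\|u^\ep-\bar v\|_{L^\infty(\Omega_\ep(t))}+\|w^\ep-\bar\mu\|_{L^\infty(\Omega_\ep(t))}\Bigr)\leq C_\tau\eta
  \end{equation}
  for $\ep\leq\ep_\tau$.
  The constants $C$ and $C_\tau$ depend on $T$ and on a bound for $\|v_0\|_{H^1(\Gamma)}$, but not on $\ep$ or $u_0^\ep$.
\end{theorem}

In particular, weak convergence $\M u_0^\ep\rightharpoonup v_0$ in $L^2(\Gamma)$ gives uniform convergence of $u^\ep$ and $w^\ep$ at positive times.
The estimates of \cite{M25} for regular potentials are in $L^2$-based norms, and require a growth bound on the initial energy and equality of the two initial masses.
Neither hypothesis is needed here.

In the stationary case, fix $|m|\leq m_\ast$.
Let $\mathcal{A}_\ep$ be the global attractor of \eqref{E:CH} with mean $m$, that is, the set of values $u^\ep(0)$ of the solutions with mean $m$ that exist for all $t\in\mathbb{R}$.
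Define $\mathcal{A}_0$ in the same way for \eqref{E:Lim}, using the $g$-weighted mean.

\begin{corollary}\label{C:Att}
  For $\ep\leq e^{-2c_\ast}$, the set $\mathcal{A}_\ep$ consists of smooth functions with $|u|\leq1-e^{-2c_\ast}$, and
  \[
    \lim_{\ep\to0}\ \sup_{u\in\mathcal{A}_\ep}\ \inf_{v\in\mathcal{A}_0}\|u-\bar v\|_{L^\infty(\Omega_\ep)}=0.
  \]
\end{corollary}

\begin{remark}
  The rate in Theorem \ref{T:Lim} is optimal.
  Let $\Gamma_t$ be the sphere of radius $1+t$, and take $g_0=0$, $g_1=1$, $\mathbf{U}=0$, and $u_0^\ep=v_0=m_\ast=1/2$.
  Then $\eta=\ep$ and $v=\frac12(1+t)^{-2}$, while conservation of mass shows that the mean of $u^\ep(t)$ is $v+\frac12\ep t(1+t)^{-3}+O(\ep^2)$.
\end{remark}

\begin{remark}
  We do not settle the separation problem in general three-dimensional domains.
  For a fixed $\ep$ and rough data, we also make no claim of separation before the waiting time in Theorem \ref{T:Sep}, and we do not know whether a waiting time is necessary.
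\end{remark}

\subsection{Outline of proof}
We pull \eqref{E:CH} back to $\Gamma\times(0,\ep)$, divide the measure by $\ep$, and drop the superscript $\ep$.
Energy estimates show that $\|w(t)\|_{H^1}\leq M$ with $M=c(1+t^{-1})$, for all admissible data.
By the maximum principle, separation follows from a bound for $K:=\sup|w|$.
In two dimensions, such a bound comes from the exponential integrability of $H^1$ functions.
That property fails for every $\ep>0$.

What survives is the two-dimensional bound for one level set: as long as $\delta\geq\ep$, the set where $|w|>cM|\log\delta|^{1/2}$ has measure at most $\delta^2$.
We start a De Giorgi--Stampacchia iteration at this level, regarding the first equation of \eqref{E:CH} as an elliptic equation for $w$.
The result is
\[
  \|w\|_{L^\infty}\leq c\bigl(M|\log\delta|^{1/2}+\delta\|\partial_tu\|_{L^2}\bigr).
\]
On the other hand, $\|\partial_tu\|_{L^2}$ is controlled linearly by $\sup|F''(u)|\leq ce^{2K/\theta}$.
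If $K\leq\frac\theta2|\log\delta|$, these estimates give $K\leq cM|\log\delta|^{1/2}$, which is a strict improvement when $|\log\delta|\gg M^2$.
A continuity argument then yields Theorems \ref{T:Sep} and \ref{T:Str}.
It uses neither the limit problem nor uniform $H^2$ and $H^3$ elliptic estimates.

For Theorem \ref{T:Lim}, we do not average the equation, since the commutator of $\M$ and $F'$ is singular.
We instead lift $(v,\mu)$ to an approximate solution in the thin domain.
Its mass is corrected by a multiple of $1-v^2$, which changes $F'(v)$ by a uniformly small amount even near $\pm1$.
A stability estimate gives \eqref{E:LimH1}.
Separation then allows us to differentiate the error equation in time and obtain \eqref{E:LimSup}.

\subsection{Literature overview}
Well-posedness for \eqref{E:F} in fixed domains goes back to \cite{EL,KNP}.
Strict separation in two dimensions is due to Miranville and Zelik \cite{MZ}.
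Other proofs, based on exponential integrability or on De Giorgi's iteration, are given in \cite{GGM,GGG,GP}, and evolving surfaces are treated in \cite{CEGP}.
In three dimensions, separation is known for potentials with sufficiently strong algebraic singularities \cite{MZ,LP}.
For \eqref{E:F}, the known results concern times beyond a threshold that depends on the solution \cite{AW}, short times for separated data (see e.g.\ \cite{HKP}), and data near a local minimizer of the energy (see e.g.\ \cite{GGW}).
The three-dimensional problem has been solved for the nonlocal equation \cite{P} and for a relaxed system \cite{CGM,CGGGR}, both of which have a second order parabolic structure.
To our knowledge, Theorems \ref{T:Sep} and \ref{T:Str} are the first results for the fourth order equation with \eqref{E:F}, in a class of curved three-dimensional domains, that give separation after a time independent of the data, or for all times with large data.

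The comparison of dynamics in thin domains and their limits was initiated by Hale and Raugel \cite{HR}.
The idea that thinness can give large-data regularity for a three-dimensional problem is due to Raugel and Sell \cite{RS}, who applied it to the Navier--Stokes equations.
We use the splitting into a mean and a fluctuation from that theory (see also \cite{TZ}).
Our logarithmic estimate is modelled on the Brezis--Gallou\"et inequality \cite{BG}.
In moving curved thin domains, Miura justified the thin-film limit of the heat equation \cite{M17,M23} and of the $p$-Laplace equation \cite{M26}.
The normal corrector in Section \ref{S:Lim} is the analogue of the relation between normal flux and normal velocity found in \cite{M23,M26}.

\subsection{Organization of the paper}
Section \ref{S:Pre} introduces the reference domain and inequalities on it.
Weak solutions are constructed and estimated in Section \ref{S:Weak}.
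Section \ref{S:Sep} contains the proofs of Theorems \ref{T:Sep} and \ref{T:Str}, and Section \ref{S:Lim} those of Theorem \ref{T:Lim} and Corollary \ref{C:Att}.
Two auxiliary lemmas are proved in Section \ref{S:Aux}.

\section{Preliminaries}\label{S:Pre}

\subsection{Notations and the reference domain}
The letter $c$ denotes positive constants with the same dependence as $c_\ast$.
We assume $0\leq\ep\leq\ep_0$ with a small $\ep_0>0$, and choose $c_\ast$ so large that $e^{-c_\ast}\leq\ep_0$.

For $\ep>0$, let $S:=\Gamma\times(0,\ep)$, with the product metric and the normalized measure $\ep^{-1}d\mathcal{H}^2\,dr$.
We write $\int f$ for integrals over $S$, $|E|$ for the measure of $E\subset S$, and $\|\cdot\|_p$, $\|\cdot\|_{H^1}$ for the corresponding norms, with $\|\cdot\|:=\|\cdot\|_2$.
The dual norm of $H^1$ is $\|\cdot\|_\ast$ and the duality product is $\langle\cdot,\cdot\rangle$.

The map
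\[
  X(y,r,t):=\Phi_t(y)+[(\ep g_0+rg)\bm{\nu}](\Phi_t(y),t)
\]
is a diffeomorphism from $S$ onto $\Omega_\ep(t)$, and we identify functions with their pullbacks by $X$.
Then $\bar v$ is independent of $r$, so we simply write $v$, and $\M f=\ep^{-1}\int_0^\ep f\,dr$.
We set
\[
  \rho:=|\det DX|,\qquad A:=\rho\,(DX^{\mathrm{T}}DX)^{-1},\qquad b:=\rho\,(DX)^{-1}(\partial_tX-\mathbf{U}).
\]
These are smooth functions of $(y,r,\ep,t)$ up to $r=\ep=0$, where $DX(\xi,s)=D\Phi_t\xi+sg\bm{\nu}$.
Hence
\begin{equation}\label{E:Coef}
  \rho\geq c^{-1},\qquad A\geq c^{-1},\qquad|\partial_t^k\rho|+|\partial_t^kA|+|\partial_t^kb|\leq c\quad(k=0,1,2),
\end{equation}
and $\|f\|$, $\|\nabla f\|$ are uniformly equivalent to $\ep^{-1/2}$ times the $L^2(\Omega_\ep(t))$-norms of $f$ and its Euclidean gradient.
Let $\rho_0$ be $g$ times the area element of $\Phi_t$, and let
\[
  A_0:=\rho_0(D\Phi_t^{\mathrm{T}}D\Phi_t)^{-1},\quad
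  b_0:=\rho_0(D\Phi_t)^{-1}\mathbf{P}(\partial_t\Phi_t-\mathbf{U}),\quad
  \omega:=g(V_\Gamma-\mathbf{U}\cdot\bm{\nu}).
\]
Evaluating at $r=\ep=0$, we find
\begin{equation}\label{E:Exp}
  \rho=\rho_0+O(\ep),\quad
  A=\begin{pmatrix}A_0&0\\0&\rho_0g^{-2}\end{pmatrix}+O(\ep),\quad
  b=\begin{pmatrix}b_0\\\rho_0g^{-2}\omega\end{pmatrix}+O(\ep),
\end{equation}
and each time derivative of the remainders is $O(\ep)$ as well.

For $\ep=0$, we set $S:=\Gamma$, $\M:=\mathrm{id}$, and $(\rho,A,b):=(\rho_0,A_0,b_0)$.
The arguments in Sections \ref{S:Pre}--\ref{S:Sep} include this case.
Finally, let
\[
  a(f,\varphi):=\int A\nabla f\cdot\nabla\varphi,\qquad B(f,\varphi):=\int f(\rho_t\varphi+b\cdot\nabla\varphi),
\]
and let $a'$ be the form $a$ with $A$ replaced by $\partial_tA$.

\subsection{Basic results}
The proof of the next lemma is given in Section \ref{S:Aux}.

\begin{lemma}\label{L:Thin}
  Let $f\in H^1(S)$. Then
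  \begin{equation}\label{E:Poi}
    \|f\|_{H^1}\leq c\Bigl(\|\nabla f\|+\Bigl|\int\rho f\Bigr|\Bigr),
  \end{equation}
  and the same holds with $\rho$ replaced by $1$.
  If $0<\delta\leq e^{-1}$ and $\delta\geq\ep$, then
  \begin{gather}
    \bigl|\{|f|>c|\log\delta|^{1/2}\|f\|_{H^1}\}\bigr|\leq\delta^2,\label{E:Level}\\
    \|f\|_6\leq c\delta^{1/3}\|f\|_{H^1}\quad\text{whenever}\quad|\{f\neq0\}|\leq\delta^2.\label{E:Sob}
  \end{gather}
\end{lemma}

\section{Weak solution to the thin-domain problem}\label{S:Weak}

\subsection{Weak formulation}
We test \eqref{E:CH} with a function whose pullback $\varphi$ is independent of time.
The transport theorem and the boundary conditions give
\begin{equation}\label{E:W}
  \langle\partial_t(\rho u),\varphi\rangle+a(w,\varphi)+\int ub\cdot\nabla\varphi=0,\qquad
  \int\rho(w-F'(u))\varphi-a(u,\varphi)=0.
\end{equation}
In the same way, \eqref{E:Lim} becomes \eqref{E:W} with $\ep=0$.

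\begin{definition}\label{D:W}
  A pair $(u,w)$ is a weak solution on $[0,T]$ with datum $u_0$ if
  \begin{enumerate}
    \item $u\in L^2(0,T;H^1)$ is weakly continuous in $L^2$ on $[0,T]$, and $|u|<1$ a.e.;
    \item for each $\tau>0$, the functions $w$, $F'(u)$, and $\partial_t(\rho u)$ are square integrable on $(\tau,T)$ with values in $H^1$, $L^2$, and $[H^1]'$, respectively;
    \item $u(0)=u_0$, and \eqref{E:W} holds for all $\varphi\in H^1$ and a.a.\ $t$.
  \end{enumerate}
  It is a weak solution on $I$ if this holds for every $T\in I$.
\end{definition}

We write $F'(z)=\beta(z)-\theta_cz$ with $\beta=\theta\operatorname{artanh}$.
For large $n$, we choose a smooth odd function $\beta_n$ on $\mathbb{R}$ which equals $\beta$ for $|z|\leq1-1/n$, and whose derivative is nondecreasing on $[0,\infty)$, eventually constant, and at most $\beta'$ on $(-1,1)$.
Let
\[
  F_n(z):=\int_0^z\beta_n(s)\,ds+\frac{\theta_c}{2}(1-z^2).
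\]
The \emph{regularized problem} is \eqref{E:W} with $F_n$ in place of $F$ and without the constraint $|u|<1$.

The Neumann condition for $u$ implies that for $F_n'(u)$.
Hence the regularized problem has linear boundary conditions, with principal parts $\partial_{\nu_\ep}u$ and $\partial_{\nu_\ep}\Delta u$.
It is a linear parabolic problem with smooth coefficients, perturbed by the lower order term $\Delta F_n'(u)$, where all derivatives of $F_n'$ are bounded.
We use the following standard facts for such problems (see \cite[Chapter 4]{LM} for the linear theory).
For $u_0\in L^2$, there is a solution $u\in C([0,T];L^2)\cap L^2(0,T;H^2)$, smooth on $\overline S\times(0,T]$.
It belongs to $C([0,T];H^1)$ if $u_0\in H^1$, and to $C([0,T];H^3)$ if $u_0\in H^3$ satisfies the Neumann condition.
These facts are needed only qualitatively, for fixed $\ep$ and $n$.

For any pair $(\tilde u,\tilde w)$, we call the left-hand sides of \eqref{E:W}, viewed as functionals of $\varphi$, its \emph{residuals}.

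\begin{lemma}\label{L:Stab}
  Let $(u,w)$ be a weak solution on $[0,T]$.
  Let $(\tilde u,\tilde w)$ satisfy {\rm(1)} and {\rm(2)} of Definition \ref{D:W}, with residuals $R_1,R_2$, and suppose that $e:=\tilde u-u$ satisfies $\int\rho e=0$ for all $t$.
  Then
  \[
    \sup_{[0,T]}\|\rho e\|_\ast+\|e\|_{L^2(0,T;H^1)}
    \leq ce^{cT}\Bigl\{\|(\rho e)(0)\|_\ast+\int_0^T\|R_1\|_\ast\,dt+\Bigl(\int_0^T\|R_2\|_\ast^2\,dt\Bigr)^{1/2}\Bigr\}.
  \]
  The same holds for the regularized problem, uniformly in $n$.
  In particular, weak solutions are unique.
\end{lemma}

\begin{proof}
  Define $\zeta(t)\in H^1$ by $\int\zeta=0$ and $a(\zeta,\varphi)=\int\rho e\varphi$ for all $\varphi\in H^1$.
  By \eqref{E:Poi}, $N:=a(\zeta,\zeta)^{1/2}$ is equivalent to $\|\rho e\|_\ast$ and to $\|\zeta\|_{H^1}$.
  We test the differences of the two equations with $\zeta$ and $e$, respectively, and use $a(\tilde w-w,\zeta)=\int\rho e(\tilde w-w)$.
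  This gives
  \[
    \frac12\frac{d}{dt}N^2+a(e,e)+\int\rho\{F'(\tilde u)-F'(u)\}e
    =\langle R_1,\zeta\rangle-\langle R_2,e\rangle-\int eb\cdot\nabla\zeta-\frac12a'(\zeta,\zeta).
  \]
  Since $F''\geq-\theta_c$ and $\|e\|^2\leq c\,a(\zeta,e)\leq cN\|\nabla e\|$, we get
  \[
    \frac{d}{dt}N^2+c^{-1}\|e\|_{H^1}^2\leq c\bigl(N^2+\|R_1\|_\ast N+\|R_2\|_\ast^2\bigr).
  \]
  The function $N$ is continuous at $t=0$, because $L^2$ embeds compactly in $[H^1]'$.
  Gronwall's inequality completes the proof.
\end{proof}

\subsection{Uniform energy estimates}
The following linear estimates will be applied both to a solution and to the error in the thin-film limit.
They are proved in Section \ref{S:Aux}.

\begin{lemma}\label{L:Lin}
  Let $J$ be a bounded interval, and let $z,y,f,\kappa,j$ be smooth on $\overline S\times J$, with $f_t=\kappa z_t+j$ and $\kappa\geq-\theta_c$.
  Suppose that, for all $\varphi\in H^1$,
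  \begin{equation}\label{E:L}
    \int\rho z_t\varphi+a(y,\varphi)+B(z,\varphi)=\langle R_1,\varphi\rangle,\qquad
    \int\rho(y-f)\varphi-a(z,\varphi)=\langle R_2,\varphi\rangle.
  \end{equation}
  Let $\lambda,C_0>0$ be constants, set $D:=\lambda^2+\|\nabla y\|^2$, and assume that on $J$, for $i=1,2$ and $k=0,1,2$,
  \[
    \|z\|+\|j\|+\|\partial_t^kR_i\|_\ast\leq C_0\lambda,\qquad\|z\|_{H^1}+\|y\|_{H^1}+\|f\|\leq C_0D^{1/2}.
  \]
  Then, for $s\leq t$ in $J$,
  \begin{gather}
    \|z_t\|^2\leq CD^{1/2}\|z_t\|_{H^1},\label{E:L1}\\
    D(t)+\int_s^t\|z_t\|_{H^1}^2\,dt'\leq CD(s),\label{E:L2}\\
    \|z_t(t)\|^2\leq C\|z_t(s)\|^2+CD(s)\Bigl(1+\sup_{S\times[s,t]}|\kappa|^2\Bigr).\label{E:L3}
  \end{gather}
  Apart from the dependence allowed for $c$, the constant $C$ depends only on $C_0$ and on a bound for the length of $J$.
\end{lemma}

Let $u_0$ be admissible and $u_{0,n}\to u_0$ in $L^2$.
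For large $n$, let $(u_n,w_n)$ solve the regularized problem on $[0,1]$ with datum $u_{0,n}$.
We omit the index $n$ on the solution when no confusion can arise, and set
\[
  h:=w-F_n'(u),\qquad D:=1+\|\nabla w\|^2,\qquad E:=\frac12a(u,u)+\int\rho F_n(u)+c_0.
\]

\begin{proposition}\label{P:Est}
  The constant $c_0$ can be chosen so that $E\geq1+\frac12a(u,u)$.
  For large $n$ and $0<s\leq t\leq1$, we have
  \begin{gather}
    \|u(t)\|^2+\int_0^1\|\nabla u\|^2\,dt'\leq c,\label{E:A1}\\
    \|w\|_{H^1}+\|\beta_n(u)\|+\|h\|+E\leq cD^{1/2},\label{E:A2}\\
    E(t)+\int_s^tD\,dt'\leq cE(s),\qquad D(t)\leq ct^{-2}.\label{E:A3}
  \end{gather}
  Moreover, \eqref{E:L1}--\eqref{E:L3} hold with $z=u$, $\kappa=F_n''(u)$, and $C=c$.
\end{proposition}

\begin{proof}
  The second equation of \eqref{E:W} gives $a(h,u)=\int\rho h^2$ and $\|\nabla u\|^2\leq c\|u\|\|h\|$.
  Thus $a(w,u)\geq\int\rho h^2-\theta_ca(u,u)$.
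  Testing the first equation with $u$, we obtain
  \[
    \frac{d}{dt}\int\rho u^2+c^{-1}\|h\|^2\leq c\|u\|^2.
  \]
  This proves \eqref{E:A1}, and allows the choice of $c_0$ since $F_n(z)\geq-\theta_cz^2/2$.

  By conservation of mass, $m(t):=\int\rho u/\int\rho$ satisfies $|m|\leq(1+m_\ast)/2$ for large $n$.
  Hence $|\beta_n(z)|\leq c\beta_n(z)(z-m)+c$ on $\mathbb{R}$, as one sees by treating $|z|\geq(3+m_\ast)/4$ and its complement separately (cf.\ \cite{KNP,MZ}).
  We test the second equation with $u-m$.
  Since $\int\rho(u-m)=0$, it follows from \eqref{E:Poi} that
  \[
    a(u,u)+\int\rho\beta_n(u)(u-m)=\int\rho(w+\theta_cu)(u-m)\leq cD^{1/2}.
  \]
  Thus $\|\nabla u\|^2+\|\beta_n(u)\|_1\leq cD^{1/2}$.
  Testing with $1$ now bounds $\int\rho w$, and hence $\|w\|_{H^1}$.
  Testing with $\beta_n(u)$ gives $\|\beta_n(u)\|\leq c\|w+\theta_cu\|$.
  Since $0\leq\int_0^z\beta_n\leq z\beta_n(z)$, we also have $\|F_n(u)\|_1\leq cD^{1/2}$.
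  This proves \eqref{E:A2}.
  Therefore Lemma \ref{L:Lin} applies to $(z,y,f)=(u,w,F_n'(u))$ with $\lambda=1$ and $j=R_1=R_2=0$.

  Finally, we test the two equations with $w$ and $u_t$, and use \eqref{E:A2}:
  \[
    \frac{dE}{dt}=-a(w,w)-B(u,w)+\frac12a'(u,u)+\int\rho_tF_n(u)\leq-c^{-1}D+c.
  \]
  The first estimate in \eqref{E:A3} follows.
  By \eqref{E:A2}, we also have $dE/dt\leq-c^{-1}E^2+c$, so that $E(t)\leq c/t$ by comparison.
  Then $\int_{t/2}^tD\,ds\leq c/t$, and averaging \eqref{E:L2} over $s\in(t/2,t)$ gives $D(t)\leq ct^{-2}$.
\end{proof}

\begin{proposition}\label{P:Ex}
  For each admissible $u_0$, there is a unique weak solution $(u,w)$ on $I$.
  Suppose that $u_{0,n}=u_0$ for all $n$, or that $u_{0,n}\in H^1$ converge to $u_0$ in $L^2$ with $E(0)$ bounded in $n$.
  Then, for every $t\in(0,1]$, we have $u_n(t)\to u(t)$ in $L^2$ and $w_n(t)\rightharpoonup w(t)$ in $H^1$.
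\end{proposition}

\begin{proof}
  For each $\tau>0$, the sequence $u_n$ is bounded in $H^1(\tau,1;H^1)$.
  Hence a subsequence converges to some $u$ in $C([\tau,1];L^2)$ for all $\tau>0$.
  For fixed $t>0$, the sequence $\beta_n(u_n(t))$ is bounded in $L^2$.
  Fatou's lemma gives $|u(t)|<1$ a.e., and convergence in measure gives $\beta_n(u_n(t))\rightharpoonup\beta(u(t))$.
  The second equation of \eqref{E:W} then determines the weak limit $w(t)$ of the bounded sequence $w_n(t)$ in $H^1$.
  We can thus pass to the limit in \eqref{E:W}, and $u\in L^2(0,1;H^1)$ by \eqref{E:A1}.

  It remains to check the initial condition.
  If $E(0)$ is bounded in $n$, then \eqref{E:A3} and $\|\partial_t(\rho u_n)\|_\ast\leq cD^{1/2}$ show that $\rho u_n$ is equicontinuous in $[H^1]'$ at $t=0$.
  If $u_{0,n}=u_0$, we apply the Neumann heat semigroup of $\Omega_\ep(0)$ to $u_0$ (for $\ep=0$, the $g$-weighted one on $\Gamma$).
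  This gives $H^1$ data with the same mass and with values in $[-1,1]$, arbitrarily close to $u_0$ in $L^2$.
  Their energies are bounded in $n$, since $F_n\leq F$ on $[-1,1]$.
  Lemma \ref{L:Stab} transfers the equicontinuity at $t=0$ to $\rho u_n$.
  In both cases $u(t)\rightharpoonup u_0$ in $L^2$ as $t\to0$.

  By uniqueness, the whole sequence converges.
  Each $u(t_0)$ is admissible for the problem starting at $t_0$, and \eqref{E:Coef} is uniform on $I$.
  Thus the construction applies, with the same constants, on every interval $[t_0,t_0+1]\subset I$, and extends the solution to $I$.
\end{proof}

We always use the representative of $w$ found in this proof, which is determined by $u(t)$ at every $t>0$.

\section{Strict separation}\label{S:Sep}

\subsection{A logarithmic estimate above the scale of the thickness}

\begin{lemma}\label{L:Log}
  There is $\delta_0\in(0,e^{-1}]$, independent of $\ep$, with the following property.
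  Let $0<\delta\leq\delta_0$ and $\delta\geq\ep$, and let $z\in H^1$ satisfy
  \[
    a(z,\varphi)=\int(q\varphi+\mathbf{p}\cdot\nabla\varphi)\quad\text{for all }\varphi\in H^1,\qquad Q:=\|q\|+\|\mathbf{p}\|_\infty<\infty.
  \]
  If $k\geq0$ and $|\{|z|>k\}|\leq\delta^2$, then
  \begin{equation}\label{E:One}
    \|z\|_\infty\leq k+c\delta Q.
  \end{equation}
  In particular,
  \begin{equation}\label{E:Log}
    \|z\|_\infty\leq c\bigl(|\log\delta|^{1/2}\|z\|_{H^1}+\delta Q\bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  For $s\geq k$, let $f:=(z-s)_+$ and $\alpha(s):=|\{z>s\}|\leq\delta^2$.
  By H\"older's inequality and \eqref{E:Sob}, we have $\|f\|\leq\delta^{2/3}\|f\|_6\leq c\delta\|f\|_{H^1}$.
  If $\delta_0$ is small, this gives $\|f\|_{H^1}\leq2\|\nabla f\|$, and so $\|f\|_6\leq c\delta^{1/3}\|\nabla f\|$.
  Testing with $f$ and using $\alpha(s)^{1/6}\leq\delta^{1/3}$, we get
  \[
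    c^{-1}\|\nabla f\|^2\leq\|q\|\alpha(s)^{1/3}\|f\|_6+\|\mathbf{p}\|_\infty\alpha(s)^{1/2}\|\nabla f\|
    \leq c\delta^{1/3}Q\alpha(s)^{1/3}\|\nabla f\|.
  \]
  Hence $\|f\|_6\leq Q_1\alpha(s)^{1/3}$ with $Q_1:=c\delta^{2/3}Q$, and
  \[
    \alpha(s')\leq Q_1^6(s'-s)^{-6}\alpha(s)^2\quad\text{for }s'>s\geq k.
  \]
  By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}, this inequality forces $\alpha$ to vanish at $k+4Q_1\alpha(k)^{1/6}\leq k+c\delta Q$.
  The same argument applies to $-z$, which proves \eqref{E:One}.
  Choosing $k$ by \eqref{E:Level}, we obtain \eqref{E:Log}.
\end{proof}

From now on we assume $\ep_0\leq\delta_0$.

\subsection{Continuity argument}
We return to the regularized solutions of Proposition \ref{P:Est}.

\begin{proposition}\label{P:Key}
  There is a constant $c_1$ with the following property.
  Suppose that $D(s)\leq M^2$ at some $s\in[0,1)$, where $D$ is assumed to be continuous at $0$ if $s=0$.
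  Let $\delta>0$ satisfy $\ep\leq\delta\leq\exp(-c_1M^2)$.
  If $n$ is sufficiently large depending on $\delta$, then
  \[
    \|u(t)\|_\infty\leq1-\delta,\qquad\|w(t)\|_\infty\leq\frac\theta4|\log\delta|\qquad\text{for }s+\delta^4\leq t\leq1.
  \]
\end{proposition}

\begin{proof}
  We may assume $s+\delta^4\leq1$, and we take $c_1$ so large that $\delta\leq\delta_0$.
  Set $L:=|\log\delta|$ and $K:=\theta L/2$.

  First, for $0\leq K'\leq K$ and large $n$, we have at each fixed time
  \begin{equation}\label{E:Max}
    \|w\|_\infty\leq K'\quad\Longrightarrow\quad\|u\|_\infty\leq k:=\tanh\frac{K'+\theta_c}{\theta}\leq1-e^{-2(K'+\theta_c)/\theta}.
  \end{equation}
  Indeed, take $n$ so large that $k<1-1/n$ and $\beta'(1-1/n)\geq\theta_c$.
  Then $F_n'>K'$ on $(k,1-1/n]$, and $F_n'$ is nondecreasing beyond $1-1/n$.
  Thus $F_n'(u)>w$ where $u>k$.
  Testing the second equation of \eqref{E:W} with $(u-k)_+$ gives $u\leq k$, and $u\geq-k$ follows in the same way.

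  By \eqref{E:L2}, we have $D\leq cM^2$ on $[s,1]$ and $\int_s^1\|u_t\|_{H^1}^2\,dt\leq cM^2$.
  We apply \eqref{E:Log}, with $\delta_0$ in place of $\delta$, to the equation $a(u,\varphi)=\int\rho h\varphi$.
  Together with \eqref{E:A2}, it gives $\|u\|_\infty\leq cM$.
  We then apply \eqref{E:Log} to $w$, with $q=-\rho u_t-\rho_tu$ and $\mathbf{p}=-ub$, and obtain
  \begin{equation}\label{E:Key}
    \|w(t)\|_\infty\leq c\bigl(ML^{1/2}+\delta\|u_t(t)\|\bigr),\qquad s<t\leq1.
  \end{equation}
  There is a time $s_1\in(s,s+\delta^4)$ with $\|u_t(s_1)\|_{H^1}\leq cM\delta^{-2}$.
  By \eqref{E:L1}, $\|u_t(s_1)\|\leq cM/\delta$.

  Suppose now that $t=s_1$, or that $t>s_1$ and $\|w\|_\infty\leq K$ on $[s_1,t]$.
  In the second case, \eqref{E:Max} gives $1-|u|\geq e^{-2\theta_c/\theta}\delta$, so that $|F_n''(u)|\leq c/\delta$ on $S\times[s_1,t]$.
  By \eqref{E:L3}, we have $\|u_t(t)\|\leq cM/\delta$ in both cases.
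  Then \eqref{E:Key} and $L\geq c_1M^2$ yield
  \[
    \|w(t)\|_\infty\leq c_2ML^{1/2}\leq c_2c_1^{-1/2}L,
  \]
  where $c_2$ is independent of $c_1$.
  We choose $c_1\geq(4c_2/\theta)^2$, so that the right-hand side is at most $K/2$.
  Since $\|w(t)\|_\infty$ is continuous in $t$, it never reaches $K$ on $[s_1,1]$, and hence it is at most $K/2$ there.
  Finally, \eqref{E:Max} with $K'=K/2$ gives $1-|u|\geq e^{-2\theta_c/\theta}\delta^{1/2}\geq\delta$, provided that $c_1\geq4\theta_c/\theta$.
\end{proof}

\subsection{Proofs of the separation theorems}

\begin{proof}[Proof of Theorem \ref{T:Sep}]
  Let $t\geq\tau$.
  If $t>1$, we restart the solution at $t-1$.
  Thus it suffices to consider $\min\{\tau,1\}\leq t\leq1$.
  Take $u_{0,n}=u_0$ and $s=t/2$.
  By \eqref{E:A3}, we have $D(s)\leq M^2:=c(1+\tau^{-2})$.
  For large $c_\ast$, the number $\delta$ in the theorem satisfies $\delta\leq\exp(-c_1M^2)$ and $\delta^4\leq t/2$.
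  Propositions \ref{P:Key} and \ref{P:Ex} give \eqref{E:Sep}.

  For $n>1/\delta$, the pair $(u,w)$ solves the regularized problem for $t\geq\tau$.
  By uniqueness, it is the solution of that problem with datum $u(\tau)$, which is smooth for $t>\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Str}]
  With the coefficients taken at $t=0$, let $u_{0,n}\in H^1$ solve the strictly monotone problem
  \[
    a(u_{0,n},\varphi)+\int\rho\beta_n(u_{0,n})\varphi=\int\rho(w_0+\theta_cu_0)\varphi\quad\text{for all }\varphi\in H^1.
  \]
  By elliptic regularity, $u_{0,n}$ lies in $H^3$ and satisfies the Neumann condition.
  The function $u_0$ solves the same equation with $\beta$ in place of $\beta_n$, and $\beta(u_0)\in L^2$.
  We subtract, test with $u_{0,n}-u_0$, and use $\beta_n'\geq\theta$ and dominated convergence to get
  \[
    \|u_{0,n}-u_0\|_{H^1}\leq c\|\beta(u_0)-\beta_n(u_0)\|\to0.
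  \]
  Hence $w_n(0)=w_0+\theta_c(u_0-u_{0,n})\to w_0$ in $H^1$.
  For large $n$, it follows that $D$ is continuous at $0$ with $D(0)\leq cM^2$, and $E(0)\leq cM$ by \eqref{E:A2}.
  Propositions \ref{P:Key} and \ref{P:Ex} give \eqref{E:Sep} on $[\delta^4,1]$ if $c_\ast$ is large.
  For $t>1$, we restart at $t-1$ and apply Proposition \ref{P:Key} with $s=1/2$, using $D(1/2)\leq c$.

  It remains to consider $0<t\leq\delta^4$.
  Passing to the limit in \eqref{E:L2} and \eqref{E:A2}, we get
  \[
    \|u(t)-u_0\|^2\leq cM^2\delta^4,\qquad\|w(t)-F'(u(t))\|\leq cM.
  \]
  By Chebyshev's inequality, the set where $|u(t)|>\|u_0\|_\infty+cM\delta$ has measure at most $\delta^2$.
  Applying \eqref{E:One} to the second equation of \eqref{E:W}, we obtain $\|u(t)\|_\infty\leq\|u_0\|_\infty+cM\delta$.
  This is at most $1-\delta$ if $\|u_0\|_\infty\leq1-c_\ast M\delta$ and $c_\ast\geq c+1$.
\end{proof}

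\begin{remark}
  The geometry enters these proofs only through $\Gamma$ and \eqref{E:Coef}, and no bound on spatial derivatives of the coefficients is used.
  In the stationary case, Theorems \ref{T:Sep} and \ref{T:Str} therefore also hold for rapidly oscillating boundaries.
  The smooth functions $g_0,g_1$ may depend on $\ep$, provided that $g\geq c^{-1}$ and $|g_i|+\ep|\nabla_\Gamma g_i|\leq c$, since $DX$ and its inverse then remain bounded.
\end{remark}

\section{Thin-film limit problem}\label{S:Lim}
We work under the assumptions of Theorem \ref{T:Lim} and write $(u,w)$ for $(u^\ep,w^\ep)$.
In this section, $C$ may also depend on $T$ and on a bound for $\|v_0\|_{H^1}$.

\subsection{Estimates for a solution to the limit problem}
Let $h_0:=\mu-F'(v)$.

\begin{lemma}\label{L:v}
  We have
  \[
    \sup_{[0,T]}\|v\|_{H^1}+\int_0^T\bigl(\|\nabla\mu\|^2+\|h_0\|^2+\|v_t\|\bigr)\,dt\leq C,\qquad\inf_{[0,T]}\int(1-v^2)\geq C^{-1}.
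  \]
\end{lemma}

\begin{proof}
  Consider the regularized solutions with $\ep=0$ and datum $v_0$.
  Then $E(0)\leq C$, and \eqref{E:A3} gives $\sup E+\int_0^1D\,dt\leq C$.
  Integrating \eqref{E:L2} in $s$, we get $\int_0^1t\|v_t\|_{H^1}^2\,dt\leq C$.
  By \eqref{E:L1},
  \[
    \|v_t\|\leq ct^{-1/4}D^{1/4}\bigl(t\|v_t\|_{H^1}^2\bigr)^{1/4},
  \]
  so H\"older's inequality with exponents $2,4,4$ gives $\int_0^1\|v_t\|\,dt\leq C$.
  These bounds and \eqref{E:A2} give the first estimate on $[0,1]$ as $n\to\infty$.
  For later times, we restart and use \eqref{E:A3} and \eqref{E:L2}.

  If the second estimate failed for every $C$, then compactness would give $v_\ast\in H^1(\Gamma)$ and $t_\ast\in[0,T]$ with $|v_\ast|=1$ a.e.\ and $|\int\rho_0(t_\ast)v_\ast|\leq m_\ast\int\rho_0(t_\ast)$.
  Since $\Gamma$ is connected, the first property makes $v_\ast$ constant, which contradicts the second.
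\end{proof}

\subsection{Approximate solution and difference estimate}
Let $\tilde w:=\mu-r\omega v$, and let $R_1,R_2$ be the residuals of $(v,\tilde w)$ in the thin domain.
We subtract from them the limit equations tested with $\M\varphi$, and obtain
\begin{equation}\label{E:Res}
  \begin{aligned}
    \langle R_1,\varphi\rangle&=\int\partial_t\{(\rho-\rho_0)v\}\varphi+\int\{A\nabla\tilde w+vb-(A_0\nabla_\Gamma\mu+vb_0,0)\}\cdot\nabla\varphi,\\
    \langle R_2,\varphi\rangle&=\int\{(\rho-\rho_0)h_0-\rho r\omega v\}\varphi-\int\{A\nabla v-(A_0\nabla_\Gamma v,0)\}\cdot\nabla\varphi.
  \end{aligned}
\end{equation}
Here $\nabla_\Gamma$ is the gradient on the reference surface $\Gamma$.
By \eqref{E:Exp} and $\partial_r\tilde w=-\omega v$, the leading terms in the $r$-component of $A\nabla\tilde w+vb$ cancel.
Hence
\begin{equation}\label{E:ResB}
  \|R_1\|_\ast\leq C\ep(1+\|v_t\|+\|\nabla\mu\|),\qquad\|R_2\|_\ast\leq C\ep(1+\|h_0\|).
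\end{equation}

\begin{proof}[Proof of \eqref{E:LimH1}]
  We show that
  \begin{equation}\label{E:Err}
    \sup_{[0,T]}\|\rho(v-u)\|_\ast+\|v-u\|_{L^2(0,T;H^1)}\leq C\eta.
  \end{equation}
  The left-hand side is at most $C$ by $|u|,|v|\leq1$ and \eqref{E:A1}, so we may assume that $\eta$ is small.
  At $t=0$, we use $\|\varphi-\M\varphi\|\leq\ep\|\nabla\varphi\|$ and \eqref{E:Exp} to get
  \[
    \Bigl|\int\rho(u_0-v_0)\varphi\Bigr|\leq\Bigl|\int(\M u_0-v_0)\rho_0\M\varphi\Bigr|+c\ep\|\varphi\|_{H^1}\leq c\eta\|\varphi\|_{H^1}.
  \]
  The masses $\int\rho u$ and $\int\rho_0v$ are conserved.
  Hence $\gamma(t):=\int\rho(u-v)$ satisfies $|\gamma|\leq c\eta$ and $|\gamma'|\leq c\ep(1+\|v_t\|)$.
  We define
  \[
    \tilde u:=v+\sigma(1-v^2),\qquad\sigma(t):=\gamma(t)\Big/\int\rho(1-v^2),
  \]
  so that $\int\rho\tilde u=\int\rho u$.
  By Lemma \ref{L:v}, we have $|\sigma|\leq C\eta\leq1/4$ and $|\sigma'|\leq C\eta(1+\|v_t\|)$.
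  Since $1\pm\tilde u=(1\pm v)\{1\pm\sigma(1\mp v)\}$, we have $|\tilde u|<1$ a.e.\ and
  \[
    |\beta(\tilde u)-\beta(v)|=\frac\theta2\Bigl|\log\frac{1+\sigma(1-v)}{1-\sigma(1+v)}\Bigr|\leq C\eta.
  \]
  Moreover, $\|\tilde u-v\|_{H^1}\leq C\eta$ and $\|\partial_t\{\rho(\tilde u-v)\}\|\leq C\eta(1+\|v_t\|)$.
  The residuals of $(\tilde u,\tilde w)$ therefore satisfy \eqref{E:ResB} with $\eta$ in place of $\ep$.
  Lemmas \ref{L:Stab} and \ref{L:v} now give \eqref{E:Err}, and \eqref{E:LimH1} follows.
\end{proof}

\subsection{Uniform convergence}

\begin{proof}[Proof of \eqref{E:LimSup}]
  We let $C$ depend on $\tau$ as well, and set $\tau_i:=i\tau/5$.
  Let $\ep_\tau$ be the number $\delta$ of Theorem \ref{T:Sep} for the time $\tau_1$.
  The proof of that theorem includes $\ep=0$.
  Thus $|u|,|v|\leq1-\ep_\tau$ on $[\tau_1,T]$, and both solutions are smooth for $t>\tau_1$.
  The function $v$ is a bounded solution of a fixed regularized problem on $\Gamma$, so each derivative of $v$ and $\mu$ is bounded on $[\tau_2,T]$.
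  On this interval, the four coefficients of $\varphi$ and $\nabla\varphi$ in \eqref{E:Res}, and their first two time derivatives, are therefore bounded pointwise by $C\ep$.

  The functions $z:=v-u$, $y:=\tilde w-w$, and $f:=F'(v)-F'(u)$ satisfy \eqref{E:L}.
  For any first order derivative $\partial$ in space or time,
  \[
    \partial f=F''(u)\partial z+\{F''(v)-F''(u)\}\partial v.
  \]
  By separation, it follows that $\|f\|_{H^1}\leq C\|z\|_{H^1}$, and $f_t=\kappa z_t+j$ with $-\theta_c\leq\kappa\leq C$ and $|j|\leq C|z|$.
  The second equation of \eqref{E:L} with $\varphi=1$ and \eqref{E:Poi} give
  \[
    \|y\|_{H^1}\leq C(\|\nabla y\|+\|z\|_{H^1}+\ep).
  \]
  Also, $|\int\rho z|\leq C\eta$ by \eqref{E:Err}.
  Hence, for a large constant $C_1$, the quantity
  \[
    \mathcal{E}:=\tfrac12a(z,z)+\langle R_2,z\rangle+C_1\eta^2
  \]
  is equivalent to $\|z\|_{H^1}^2+\eta^2$.
  Testing the equations \eqref{E:L} with $y-f$ and $z_t$, we find
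  \[
    \frac{d\mathcal{E}}{dt}+a(y,y)=a(y,f)-B(z,y-f)+\langle R_1,y-f\rangle+\tfrac12a'(z,z)+\langle\partial_tR_2,z\rangle.
  \]
  Thus $d\mathcal{E}/dt+C^{-1}\|\nabla y\|^2\leq C\mathcal{E}$.
  By \eqref{E:Err}, we have $\mathcal{E}\leq C\eta^2$ at some time in $(\tau_2,\tau_3)$, and so
  \[
    \sup_{[\tau_3,T]}\|z\|_{H^1}^2+\int_{\tau_3}^T\|\nabla y\|^2\,dt\leq C\eta^2.
  \]
  Lemma \ref{L:Lin} now applies on $[\tau_3,T]$ with $\lambda=\eta$.
  We choose a time in $(\tau_3,\tau_4)$ at which $\|\nabla y\|\leq C\eta$, and use \eqref{E:L2}.
  We can then choose a time in $(\tau_4,\tau)$ at which $\|z_t\|\leq C\eta$, and use \eqref{E:L3}.
  The result is
  \[
    \|z\|_{H^1}+\|y\|_{H^1}+\|z_t\|\leq C\eta\quad\text{on }[\tau,T].
  \]
  Finally, we apply \eqref{E:Log} with $\delta=\delta_0$.
  The second equation of \eqref{E:L} gives $\|z\|_\infty\leq C\eta$, and the first one then gives $\|y\|_\infty\leq C\eta$.
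  Since $|\tilde w-\mu|\leq c\ep$, this proves \eqref{E:LimSup} and completes the proof of Theorem \ref{T:Lim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Att}]
  The first assertion is Theorem \ref{T:Sep} with $\tau=1$, started at time $-2$.
  For the second, let $\ep_k\to0$, and let $u^k$ be solutions in $\Omega_{\ep_k}\times\mathbb{R}$ with mean $m$.
  By \eqref{E:A2} and \eqref{E:A3}, the functions $\M u^k(-j)$, $j\in\mathbb{N}$, are bounded in $H^1(\Gamma)$.
  Along a diagonal subsequence, they converge in $L^2(\Gamma)$ to admissible functions in $H^1(\Gamma)$ with weighted mean $m$.
  Let $v^j$ be the solution of \eqref{E:Lim} starting from the $j$-th limit at time $-j$.
  By \eqref{E:LimSup}, $u^k-v^j\to0$ uniformly for $t\in[1-j,j]$.
  The restrictions of the $v^j$ to these intervals are therefore consistent, and define a solution $v$ on $\mathbb{R}$.
  Thus $v(0)\in\mathcal{A}_0$ and $\|u^k(0)-v(0)\|_\infty\to0$.
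  Since the sequences were arbitrary, the assertion follows.
\end{proof}

\section{Proofs of auxiliary results}\label{S:Aux}

\subsection{Proof of Lemma \ref{L:Thin}}
Let $f^\perp:=f-\M f$, which vanishes if $\ep=0$.
The operator $\M$ does not increase $\|f\|$ or $\|\nabla f\|$.
We claim that
\begin{equation}\label{E:Perp}
  \|f^\perp\|\leq\ep\|\nabla f\|,\qquad\|f^\perp\|_6\leq c\ep^{1/3}\|\nabla f\|.
\end{equation}
The first estimate is Poincar\'e's inequality on $(0,\ep)$.
For the second, we cover $\Gamma$ by geodesic discs $\mathcal{B}_i$ of radius $\ep$ with bounded overlap.
Each cell $\mathcal{B}_i\times(0,\ep)$ is uniformly bi-Lipschitz to a dilate of the unit cylinder, and $f^\perp$ has mean zero on it.
For the unnormalized measure, the Sobolev--Poincar\'e inequality in three dimensions is scale invariant.
It bounds the $L^6$-norm of $f^\perp$ on each cell by $c$ times the $L^2$-norm of $\nabla f^\perp$ there.
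We sum the sixth powers and normalize the measure, which produces the factor $\ep^{1/2-1/6}$.

The inequality \eqref{E:Poi} follows from \eqref{E:Perp}, Poincar\'e's inequality for $\M f$ on $\Gamma$, and $c^{-1}\leq\rho\leq c$.

For the remaining assertions, let $\|f\|_{H^1}=1$.
Trudinger's inequality \cite{Tr}, applied in finitely many charts of $\Gamma$, gives $\int\exp(c^{-1}|\M f|^2)\leq c$.
Combining it with \eqref{E:Perp}, we get
\[
  |\{|f|>k\}|\leq|\{|\M f|>k/2\}|+|\{|f^\perp|>k/2\}|\leq ce^{-k^2/(4c)}+4\ep^2k^{-2}.
\]
Since $\ep\leq\delta\leq e^{-1}$, this is at most $\delta^2$ when $k$ is a large fixed multiple of $|\log\delta|^{1/2}$.
Hence \eqref{E:Level} holds.

If $|\{f\neq0\}|\leq\delta^2$, then $\|f\|\leq\delta^{2/3}\|f\|_6$.
The Gagliardo--Nirenberg inequality $\|\M f\|_6\leq c\|\M f\|^{1/3}\|\M f\|_{H^1}^{2/3}$ on $\Gamma$ and \eqref{E:Perp} yield
\[
  \|f\|_6\leq c\delta^{2/9}\|f\|_6^{1/3}+c\ep^{1/3}.
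\]
Now \eqref{E:Sob} follows from Young's inequality.\qed

\subsection{Proof of Lemma \ref{L:Lin}}
Define the functionals and the function
\[
  G_1:=B(z,\cdot)-R_1,\qquad G_2:=a'(z,\cdot)+\partial_tR_2,\qquad p:=\rho j-\rho_t(y-f).
\]
By \eqref{E:Coef} and the assumptions,
\begin{gather*}
  \|G_1\|_\ast\leq C\lambda,\qquad\|G_2\|_\ast+\|p\|\leq CD^{1/2},\\
  \|\partial_tG_1\|_\ast+\|\partial_tG_2\|_\ast\leq C(D^{1/2}+\|z_t\|_{H^1}).
\end{gather*}
The first equation of \eqref{E:L} and the time derivative of the second one read
\begin{gather}
  \int\rho z_t\varphi+a(y,\varphi)+\langle G_1,\varphi\rangle=0,\label{E:G1}\\
  \int\rho y_t\varphi=a(z_t,\varphi)+\int(\rho\kappa z_t+p)\varphi+\langle G_2,\varphi\rangle.\label{E:G2}
\end{gather}
Taking $\varphi=z_t$ in \eqref{E:G1}, we obtain \eqref{E:L1}.

Next, for a large constant $C_1$, the quantity $\Lambda:=\frac12a(y,y)+\langle G_1,y\rangle+C_1\lambda^2$ is equivalent to $D$.
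By \eqref{E:G1} with $\varphi=y_t$,
\[
  \frac{d\Lambda}{dt}+\int\rho y_tz_t=\tfrac12a'(y,y)+\langle\partial_tG_1,y\rangle\leq C\bigl(D+D^{1/2}\|z_t\|_{H^1}\bigr).
\]
By \eqref{E:G2} with $\varphi=z_t$, the bound $\kappa\geq-\theta_c$, and \eqref{E:L1},
\[
  \int\rho y_tz_t\geq C^{-1}\|z_t\|_{H^1}^2-CD^{1/2}\|z_t\|_{H^1}.
\]
Hence $d\Lambda/dt+C^{-1}\|z_t\|_{H^1}^2\leq C\Lambda$, and Gronwall's inequality gives \eqref{E:L2}.

Lastly, we differentiate \eqref{E:G1} in time and then take $\varphi=z_t$:
\[
  \frac12\frac{d}{dt}\int\rho z_t^2+a(y_t,z_t)=-\frac12\int\rho_tz_t^2-a'(y,z_t)-\langle\partial_tG_1,z_t\rangle\leq C\bigl(D+\|z_t\|_{H^1}^2\bigr).
\]
By \eqref{E:G2} with $\varphi=y_t$ and Young's inequality,
\begin{align*}
  a(y_t,z_t)&=\int\rho y_t^2-\int(\rho\kappa z_t+p)y_t-\langle G_2,y_t\rangle\\
  &\geq-C\bigl(\|\kappa z_t\|^2+D\bigr)-\frac{d}{dt}\langle G_2,y\rangle+\langle\partial_tG_2,y\rangle.
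\end{align*}
Therefore
\[
  \frac{d}{dt}\Bigl(\frac12\int\rho z_t^2-\langle G_2,y\rangle\Bigr)\leq C\bigl(D+\|z_t\|_{H^1}^2+\|\kappa z_t\|^2\bigr).
\]
We integrate over $(s,t)$ and use $|\langle G_2,y\rangle|\leq CD$ and \eqref{E:L2} to obtain \eqref{E:L3}.\qed

\begin{thebibliography}{99}

\bibitem{AW} H. Abels and M. Wilke, Convergence to equilibrium for the Cahn--Hilliard equation with a logarithmic free energy, \emph{Nonlinear Anal.} 67 (2007).

\bibitem{BG} H. Brezis and T. Gallou\"et, Nonlinear Schr\"odinger evolution equations, \emph{Nonlinear Anal.} 4 (1980).

\bibitem{CE} D. Caetano and C. M. Elliott, Cahn--Hilliard equations on an evolving surface, \emph{European J. Appl. Math.} 32 (2021).

\bibitem{CEGP} D. Caetano, C. M. Elliott, M. Grasselli, and A. Poiatti, Regularization and separation for evolving surface Cahn--Hilliard equations, \emph{SIAM J. Math. Anal.} 55 (2023); arXiv:2205.09822.

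\bibitem{CGGGR} M. Conti, P. Galimberti, S. Gatti, A. Giorgini, and G. Ricchi, On the dynamics of an unconstrained phase-field approximation of the Cahn--Hilliard equation, arXiv:2611.40071.

\bibitem{CGM} M. Conti, S. Gatti, and A. Miranville, A perturbation of the Cahn--Hilliard equation with logarithmic nonlinearity, \emph{J. Differential Equations} 382 (2024).

\bibitem{EL} C. M. Elliott and S. Luckhaus, A generalised diffusion equation for phase separation of a multi-component mixture with interfacial free energy, IMA Preprint 887 (1991).

\bibitem{GGG} C. G. Gal, A. Giorgini, and M. Grasselli, The separation property for 2D Cahn--Hilliard equations: local, nonlocal and fractional energy cases, \emph{Discrete Contin. Dyn. Syst.} 43 (2023).

\bibitem{GP} C. G. Gal and A. Poiatti, Unified framework for the separation property in binary phase-segregation processes with singular entropy densities, \emph{European J. Appl. Math.} 36 (2025).

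\bibitem{GGM} A. Giorgini, M. Grasselli, and A. Miranville, The Cahn--Hilliard--Oono equation with singular potential, \emph{Math. Models Methods Appl. Sci.} 27 (2017).

\bibitem{GGW} A. Giorgini, M. Grasselli, and H. Wu, The Cahn--Hilliard--Hele--Shaw system with singular potential, \emph{Ann. Inst. H. Poincar\'e C} 35 (2018).

\bibitem{HR} J. K. Hale and G. Raugel, Reaction-diffusion equation on thin domains, \emph{J. Math. Pures Appl.} 71 (1992).

\bibitem{HKP} C. Hurm, P. Knopf, and A. Poiatti, Nonlocal-to-local convergence rates for strong solutions to a Navier--Stokes--Cahn--Hilliard system with singular potential, arXiv:2403.10947.

\bibitem{KNP} N. Kenmochi, M. Niezg\'odka, and I. Paw{\l}ow, Subdifferential operator approach to the Cahn--Hilliard equation with constraint, \emph{J. Differential Equations} 117 (1995).

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

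\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~II}, Springer, 1972.

\bibitem{LP} S.-O. Londen and H. Petzeltov\'a, Regularity and separation from potential barriers for the Cahn--Hilliard equation with singular potential, \emph{J. Evol. Equ.} 18 (2018).

\bibitem{MZ} A. Miranville and S. Zelik, Robust exponential attractors for Cahn--Hilliard type equations with singular potentials, \emph{Math. Methods Appl. Sci.} 27 (2004).

\bibitem{M17} T.-H. Miura, Zero width limit of the heat equation on moving thin domains, \emph{Interfaces Free Bound.} 19 (2017).

\bibitem{M23} T.-H. Miura, Error estimate for classical solutions to the heat equation in a moving thin domain and its limit equation, \emph{Interfaces Free Bound.} 25 (2023).

\bibitem{M25} T.-H. Miura, Thin-film limit of the Cahn--Hilliard equation in a curved thin domain, arXiv:2502.00327.

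\bibitem{M26} T.-H. Miura, Thin-film limit of the parabolic $p$-Laplace equation in a moving thin domain, arXiv:2601.09386.

\bibitem{P} A. Poiatti, The 3D strict separation property for the nonlocal Cahn--Hilliard equation with singular potential, \emph{Anal. PDE} 18 (2025).

\bibitem{RS} G. Raugel and G. R. Sell, Navier--Stokes equations on thin 3D domains. I. Global attractors and global regularity of solutions, \emph{J. Amer. Math. Soc.} 6 (1993).

\bibitem{TZ} R. Temam and M. Ziane, Navier--Stokes equations in three-dimensional thin domains with various boundary conditions, \emph{Adv. Differential Equations} 1 (1996).

\bibitem{Tr} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} 17 (1967).

\end{thebibliography}

\end{document}
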